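\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\Ybar{\overline{Y}}
\def\Per{{\rm Per}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf A short proof of the spectral heat content asymptotics\\ for $\alpha$-stable processes in $C^{1,1}$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Park and Song on the small time behavior of the spectral heat content of isotropic $\alpha$-stable processes, $\alpha\in(0,2)$, in bounded $C^{1,1}$ open sets of $\R^d$, $d\ge2$. The main step compares the open set with a half-space one path at a time. For $\alpha\in[1,2)$ the proof also gives the remainder $O(t)$ conjectured by Acu\~na Valverde.
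\end{abstract}

\section{Introduction}

Suppose that an open set $D\subset\R^d$ starts at temperature one and that its complement is held at temperature zero. The amount of heat left in $D$ at time $t$ is called the spectral heat content. When heat is carried by an isotropic $\alpha$-stable process, it equals
$$
Q_D^{(\alpha)}(t)=\int_D\P_x(\tau_D>t)\,dx,
$$
where $\tau_D$ is the exit time from $D$. The two-term expansion for Brownian motion goes back to van den Berg and Davies \cite{BD89}. For $\alpha\in(0,2)$, Acu\~na Valverde treated intervals in \cite{Val2016} and conjectured the form of the expansion in higher dimensions in \cite{Val2017}. The case $\alpha\in(0,1)$ was settled by Grzywny, Park and Song \cite{GPS19}. Park and Song \cite{PS22} then found the second term for $\alpha\in[1,2)$, with a weaker remainder than the conjectured one.

Our aim is to give a simple proof of the following theorem. Here $\Ybar_t=\sup_{s\le t}Y_s$, where $Y$ is a symmetric $\alpha$-stable process on the line, $|\partial D|$ is the $(d-1)$-dimensional Hausdorff measure of $\partial D$, and
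$$
\Per_\alpha(D)=\int_D\int_{D^c}\frac{A_{d,\alpha}}{|x-y|^{d+\alpha}}\,dy\,dx,
\qquad
A_{d,\alpha}=\frac{\alpha\Gamma(\frac{d+\alpha}{2})}{2^{1-\alpha}\pi^{d/2}\Gamma(1-\frac{\alpha}{2})}.
$$

\begin{theorem}\label{thm:main}
For every bounded $C^{1,1}$ open set $D\subset\R^d$, $d\ge2$, as $t\downarrow0$,
$$
|D|-Q_D^{(\alpha)}(t)=
\begin{cases}
\E[\Ybar_1]\,|\partial D|\,t^{1/\alpha}+O(t), & \alpha\in(1,2),\\[2pt]
\pi^{-1}|\partial D|\,t\ln(1/t)+O(t), & \alpha=1,\\[2pt]
\Per_\alpha(D)\,t+o(t), & \alpha\in(0,1).
\end{cases}
$$
\end{theorem}

Dividing by $t^{1/\alpha}$, $t\ln(1/t)$ and $t$, respectively, gives the three limits of \cite[Theorem 1.1]{PS22}. The remainders $O(t)$ are those conjectured in \cite{Val2017}; we have not found them in the literature for $d\ge2$.

In \cite{PS22}, the case $\alpha\in(1,2)$ is proved by comparing $D$ with tangent half-spaces and balls, as in \cite{BD89}; see \cite{KP24} for an extension. The case $\alpha=1$ is much harder there. It uses subordinate killed stable processes, a passage to the limit $\alpha\downarrow1$, and uniform bounds on the Mellin transform of $\Ybar_1$. Two later proofs, both valid for more general processes, avoid these tools and are the closest to ours. Lee and Park \cite{LP25} identified $|\partial D|\,\E[\Ybar_t\wedge1]$ as the main term for all $\alpha\in[1,2)$. They prove separate limit theorems for half-spaces, balls and complements of balls, using heat kernel and exit time estimates. Sarkar \cite{Sar25} obtained the same main term without the Markov property. He first applies Taylor's formula to $\int\E_x[\inf_{s\le t}f(X_s)]\,dx$ for smooth $f$. He then gets the lower bound by mollification, and the upper bound from a $C^{1,1}$ defining function of $D$. Both papers take the asymptotics of $\E[\Ybar_t\wedge 1]$ for $\alpha=1$ from \cite{Val2016}. For $\alpha<1$, \cite{PS22} and \cite{LP25} rely on \cite{GPS19}, and \cite{Sar25} does not apply.

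We keep the tangent balls of \cite{BD89, PS22} and the truncated supremum of \cite{LP25}. The simplification comes from fixing the path and letting the starting point vary. Suppose that the path moves a distance at most $M$ from its starting point. On the part of space that it visits, $\partial D$ lies within $O(M^2)$ of the tangent plane. So $D$ and the tangent half-space can disagree about whether the path has exited only if the starting depth lies in an interval of length $O(M^2)$ (Lemma \ref{lemma:path}). Integrating over the depth bounds the total error by a truncated second moment of $M$, which is $O(t)$. This gives the upper and lower bounds at once, with no approximation argument. A deterministic counterpart is the first order formula of Kiderlen and Rataj \cite{KR06} for the volume removed by eroding a set by a small compact set, although we do not use it. The Cauchy case and the case $\alpha<1$ are then both completed by a form of Ottaviani's classical inequality (Lemma \ref{lemma:Ott}). We use no earlier result on heat content and no formula for the law of $\Ybar_1$.

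Section \ref{section:prelim} collects standard facts. Section \ref{section:alpha12} contains the comparison with half-spaces and the case $\alpha\in(1,2)$. Sections \ref{section:alpha1} and \ref{section:alpha01} treat $\alpha=1$ and $\alpha\in(0,1)$. Theorem \ref{thm:main} is the union of Theorems \ref{thm:main12}, \ref{thm:main1} and \ref{thm:main01}. The letter $c$ denotes finite constants that depend at most on $d$, $\alpha$ and $D$, and that may differ from line to line.

\section{Preliminaries}\label{section:prelim}

Fix $\alpha\in(0,2)$. Under $\P$, let $X$ be a c\`adl\`ag L\'evy process in $\R^d$ with $X_0=0$ and $\E[e^{i\xi\cdot X_t}]=e^{-t|\xi|^\alpha}$. We write $\P_x$ for the law of $x+X$. Under $\P$ we set
$$
Y_t=X_t\cdot e_1,\qquad \Ybar_t=\sup_{s\le t}Y_s,\qquad M_t=\sup_{s\le t}|X_s|.
$$
Then $Y$ is a symmetric $\alpha$-stable process, $0\le\Ybar_t\le M_t$, and $\Ybar_t$ has the same law as $t^{1/\alpha}\Ybar_1$. For an open set $U$ and $\eps\ge0$, put
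$$
\tau_U=\inf\{t>0:X_t\notin U\},\qquad \delta_U(x)={\rm dist}(x,U^c),\qquad U_\eps=\{x:\delta_U(x)>\eps\}.
$$
By right continuity, $X_{\tau_U}\notin U$ whenever $\tau_U<\infty$.

The density of $X_t$ is $p_t(y)=t^{-d/\alpha}p_1(t^{-1/\alpha}y)$. The function $p_1$ is bounded, and $|y|^{d+\alpha}p_1(y)\to A_{d,\alpha}$ as $|y|\to\infty$ by \cite[Theorem 2.1]{BG60}. Therefore
\begin{equation}\label{eqn:density}
\frac{p_t(y)}{t}\le\frac{c}{|y|^{d+\alpha}}
\qquad\text{and}\qquad
\lim_{t\to0}\frac{p_t(y)}{t}=\frac{A_{d,\alpha}}{|y|^{d+\alpha}},\qquad y\ne0.
\end{equation}
L\'evy's maximal inequality for symmetric processes with independent increments states that $\P(M_t>r)\le2\P(|X_t|>r)$. With \eqref{eqn:density} it gives, for all $r,t>0$ and $x\in U$,
\begin{equation}\label{eqn:tail}
\P(M_t\ge r)\le c\,t\,r^{-\alpha},\qquad
\P_x(\tau_U\le t)\le\P(M_t\ge\delta_U(x))\le c\,t\,\delta_U(x)^{-\alpha}.
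\end{equation}

From now on $D$ is a bounded $C^{1,1}$ open set. This means that near each boundary point, in suitable orthonormal coordinates, $D$ is the region above the graph of a function with Lipschitz gradient. Such a set satisfies the uniform ball condition (see \cite[Lemma 2.2]{AKSZ}): there is $R>0$ such that, with $n_z$ the outward unit normal at $z$,
\begin{equation}\label{eqn:balls}
B(z-Rn_z,R)\subset D\quad\text{and}\quad B(z+Rn_z,R)\subset D^c\qquad\text{for all }z\in\partial D.
\end{equation}

Let $L=\{x:0<\delta_D(x)<R\}$ and $\Gamma_u=\{x:\delta_D(x)=u\}$. Since $|\nabla\delta_D|=1$ a.e.\ in $D$, the coarea formula gives, for every Borel function $g\ge0$,
\begin{equation}\label{eqn:coarea}
\int_Lg(\delta_D(x))\,dx=\int_0^Rg(u)\,|\Gamma_u|\,du.
\end{equation}
We also need the standard bound (compare \cite[Lemma 6.7]{BD89})
\begin{equation}\label{eqn:area}
\big||\Gamma_u|-|\partial D|\big|\le c\,u,\qquad 0<u<R.
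\end{equation}
Here is the proof. By \eqref{eqn:balls}, the map $z\mapsto z-un_z$ sends $\partial D$ onto $\Gamma_u$. For $z,w\in\partial D$, the interior ball at either point is disjoint from the exterior ball at the other, so $|z-w\pm R(n_z+n_w)|^2\ge4R^2$ for both signs. Adding these two inequalities gives $R|n_z-n_w|\le|z-w|$. Hence the map multiplies distances by factors between $1-u/R$ and $1+u/R$. Thus $|\Gamma_u|/|\partial D|$ lies between $(1-u/R)^{d-1}$ and $(1+u/R)^{d-1}$, and \eqref{eqn:area} follows.

\section{The case $\alpha\in(1,2)$}\label{section:alpha12}

The first two results of this section hold for every $\alpha\in(0,2)$.

\begin{lemma}\label{lemma:path}
If $x\in L$ and $u=\delta_D(x)$, then
$$
\big|\P_x(\tau_D\le t)-\P(\Ybar_t>u)\big|\le\P\big(|\Ybar_t-u|\le2M_t^2/R\big).
$$
\end{lemma}
\pf
Since $X$ is isotropic, we may move $D$ and $x$ rigidly so that a boundary point nearest to $x$ is the origin and the outward normal there is $e_1$. Then $x=-ue_1$, and \eqref{eqn:balls} reads
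\begin{equation}\label{eqn:parabola}
w_1<-\frac{|w|^2}{2R}\ \Longrightarrow\ w\in D,
\qquad\qquad
w_1>\frac{|w|^2}{2R}\ \Longrightarrow\ w\notin D.
\end{equation}
Fix a path of $X$ with $|\Ybar_t-u|>2M_t^2/R$. It suffices to show that $x+X$ leaves $D$ by time $t$ if and only if $\Ybar_t>u$.

If $M_t<u$, neither of these happens. Suppose that $M_t\ge u$. For $s\le t$, the point $w=x+X_s$ satisfies $|w|\le 2M_t$, so
$$
w_1=Y_s-u\qquad\text{and}\qquad\frac{|w|^2}{2R}\le\frac{2M_t^2}{R}.
$$
If $\Ybar_t-u<-2M_t^2/R$, all these points lie in $D$ by \eqref{eqn:parabola}. If $\Ybar_t-u>2M_t^2/R$, at least one of them lies outside $D$, again by \eqref{eqn:parabola}.
\qed

\begin{proposition}\label{prop:half-space}
For all $t>0$,
$$
\left||D|-Q_D^{(\alpha)}(t)-|\partial D|\int_0^R\P(\Ybar_t>u)\,du\right|\le c\,\E[M_t^2\wedge R^2]\le c\,t.
$$
\end{proposition}
\pf
Put $m(t)=\E[M_t^2\wedge R^2]=\int_0^R2u\,\P(M_t>u)\,du$. Since $\alpha<2$, \eqref{eqn:tail} gives $m(t)\le ct$. By \eqref{eqn:coarea}, the quantity inside the absolute value equals
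\begin{align*}
\int_{D\setminus L}\P_x(\tau_D\le t)\,dx
&+\int_L\Big(\P_x(\tau_D\le t)-\P\big(\Ybar_t>\delta_D(x)\big)\Big)\,dx\\
&+\int_0^R\big(|\Gamma_u|-|\partial D|\big)\,\P(\Ybar_t>u)\,du.
\end{align*}
The first term is at most $|D|\,\P(M_t\ge R)\le|D|R^{-2}m(t)$. By \eqref{eqn:area} and $\Ybar_t\le M_t$, the third is at most $c\,m(t)$ in absolute value. For the second we use Lemma \ref{lemma:path}, \eqref{eqn:coarea}, the bound $|\Gamma_u|\le c$ and Fubini's theorem. They show that its absolute value is at most
$$
c\,\E\int_0^R{\bf 1}_{\{|\Ybar_t-u|\le2M_t^2/R\}}\,du\le c\,\E\left[\frac{4M_t^2}{R}\wedge R\right]\le c\,m(t).
$$
\qed

\begin{theorem}\label{thm:main12}
If $\alpha\in(1,2)$, then $\E[\Ybar_1]<\infty$ and
$$
|D|-Q_D^{(\alpha)}(t)=\E[\Ybar_1]\,|\partial D|\,t^{1/\alpha}+O(t).
$$
\end{theorem}
\pf
Since $\alpha>1$, \eqref{eqn:tail} gives $\int_R^\infty\P(\Ybar_t>u)\,du\le ct$. Hence $\Ybar_t$ is integrable and
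$$
\int_0^R\P(\Ybar_t>u)\,du=\E[\Ybar_t]+O(t)=t^{1/\alpha}\E[\Ybar_1]+O(t).
$$
Now apply Proposition \ref{prop:half-space}.
\qed

\section{The case of Cauchy processes}\label{section:alpha1}

The next lemma says that a path which has left an open set is unlikely to be found well inside it at time $t$, since this takes two large displacements. It holds for every $\alpha\in(0,2)$, and its proof is the usual proof of Ottaviani's inequality.

\begin{lemma}\label{lemma:Ott}
There is $c=c(d,\alpha)$ such that for every open set $U\subsetneq\R^d$, $x\in U$ and $\eps,t>0$,
$$
\P_x(X_t\notin U)\le\P_x(\tau_U\le t)\le\P_x(X_t\notin U_\eps)+\frac{c\,t^2}{\eps^\alpha\,\delta_U(x)^\alpha}.
$$
\end{lemma}
\pf
The first inequality is clear. If $\tau_U\le t$ and $X_t\in U_\eps$, then $|X_t-X_{\tau_U}|>\eps$, and so $\sup_{s\le t}|X_{\tau_U+s}-X_{\tau_U}|>\eps$. By the strong Markov property,
$$
\P_x(\tau_U\le t,\ X_t\in U_\eps)\le\P_x(\tau_U\le t)\,\P(M_t>\eps).
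$$
Both factors are bounded by \eqref{eqn:tail}.
\qed

\begin{theorem}\label{thm:main1}
If $\alpha=1$, then
$$
|D|-Q_D^{(1)}(t)=\frac{|\partial D|}{\pi}\,t\ln(1/t)+O(t).
$$
\end{theorem}
\pf
Let $v\ge4$. Lemma \ref{lemma:Ott} with $U=\{y:y_1<v\}$, $x=0$, $t=1$ and $\eps=\sqrt v$ gives
$$
\P(Y_1>v)\le\P(\Ybar_1>v)\le\P(\tau_U\le1)\le\P(Y_1\ge v-\sqrt v)+c\,v^{-3/2}.
$$
Since $Y_1$ has density $1/(\pi(1+y^2))$, both ends of this chain equal $1/(\pi v)+O(v^{-3/2})$ as $v\to\infty$. This error is integrable at infinity, so by scaling
$$
\int_0^R\P(\Ybar_t>u)\,du=t\int_0^{R/t}\P(\Ybar_1>v)\,dv=\frac{t\ln(1/t)}{\pi}+O(t).
$$
Proposition \ref{prop:half-space} completes the proof.
\qed

\section{The case $\alpha\in(0,1)$}\label{section:alpha01}

The result of this section is due to \cite{GPS19}. We derive it from Lemma \ref{lemma:Ott}.

\begin{theorem}\label{thm:main01}
If $\alpha\in(0,1)$, then $\Per_\alpha(D)<\infty$ and
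$$
\lim_{t\to0}\frac{|D|-Q_D^{(\alpha)}(t)}{t}=\Per_\alpha(D).
$$
\end{theorem}
\pf
Fix $x\in D$. For $0\le\eps<\delta_D(x)$ the set $(D_\eps)^c$ is at positive distance from $x$. So \eqref{eqn:density} and dominated convergence give
$$
\lim_{t\to0}\frac{\P_x(X_t\notin D_\eps)}{t}=\int_{(D_\eps)^c}\frac{A_{d,\alpha}}{|x-y|^{d+\alpha}}\,dy=:\kappa_\eps(x)<\infty.
$$
Note that $D_0=D$. By Lemma \ref{lemma:Ott}, for $0<\eps<\delta_D(x)$ the lower and upper limits of $t^{-1}\P_x(\tau_D\le t)$ as $t\to0$ lie between $\kappa_0(x)$ and $\kappa_\eps(x)$. As $\eps\downarrow0$, the sets $(D_\eps)^c$ decrease to $D^c$, so $\kappa_\eps(x)\to\kappa_0(x)$. Thus $t^{-1}\P_x(\tau_D\le t)\to\kappa_0(x)$ for every $x\in D$.

By \eqref{eqn:tail} we have $t^{-1}\P_x(\tau_D\le t)\le c\,\delta_D(x)^{-\alpha}$. Since $\alpha<1$, this bound is integrable over $D$ by \eqref{eqn:coarea} and \eqref{eqn:area}. Dominated convergence now yields
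$$
\frac{|D|-Q_D^{(\alpha)}(t)}{t}=\int_D\frac{\P_x(\tau_D\le t)}{t}\,dx\ \longrightarrow\ \int_D\kappa_0(x)\,dx=\Per_\alpha(D)<\infty.
$$
\qed

\begin{remark}\rm
Lemma \ref{lemma:path} and the first inequality of Proposition \ref{prop:half-space} use neither scaling nor the Markov property. They hold, with the same proofs, for every c\`adl\`ag process that starts at $0$ and has a rotation invariant law, where $\P_x$ is still the law of $x+X$. This is the class of processes considered in \cite{Sar25}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Val2016} L. Acu\~na Valverde, On the one dimensional spectral heat content for stable processes. {\it J. Math. Anal. Appl.} {\bf 441} (2016), 11--24.

\bibitem{Val2017} L. Acu\~na Valverde, Heat content for stable processes in domains of $\R^d$. {\it J. Geom. Anal.} {\bf 27} (2017), 492--524.

\bibitem{AKSZ} H. Aikawa, T. Kilpel\"ainen, N. Shanmugalingam and X. Zhong, Boundary Harnack principle for $p$-harmonic functions in smooth Euclidean domains. {\it Potential Anal.} {\bf 26} (2007), 281--301.

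\bibitem{BD89} M. van den Berg and E. B. Davies, Heat flow out of regions in $\R^m$. {\it Math. Z.} {\bf 202} (1989), 463--482.

\bibitem{BG60} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes. {\it Trans. Amer. Math. Soc.} {\bf 95} (1960), 263--273.

\bibitem{GPS19} T. Grzywny, H. Park and R. Song, Spectral heat content for L\'evy processes. {\it Math. Nachr.} {\bf 292} (2019), 805--825.

\bibitem{KR06} M. Kiderlen and J. Rataj, On infinitesimal increase of volumes of morphological transforms. {\it Mathematika} {\bf 53} (2006), 103--127.

\bibitem{KP24} K. Kobayashi and H. Park, A unified approach to the small-time behavior of the spectral heat content for isotropic L\'evy processes. {\it Stochastic Process. Appl.} (2024); arXiv:2306.11690.

\bibitem{LP25} J. Lee and H. Park, Dichotomy in the small-time asymptotics of spectral heat content for L\'evy processes. arXiv:2502.08110.

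\bibitem{PS22} H. Park and R. Song, Spectral heat content for $\alpha$-stable processes in $C^{1,1}$ open sets. {\it Electron. J. Probab.} {\bf 27} (2022), paper no. 22, 1--19; corrected version, arXiv:2007.02815.

\bibitem{Sar25} R. Sarkar, Small time asymptotics of spectral heat content of isotropic processes. arXiv:2512.08595.

\end{thebibliography}

\end{document}
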